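\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Anomaly Factorization is Equivalent to Modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
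\maketitle

\begin{abstract}
Han, Liu and Zhang derived the Green-Schwarz and Schwarz-Witten formulas in dimension ten, and a common generalization of them, from modularity. We determine all factorization formulas of this type in every dimension $4k-2$. From level 2 modular forms we construct an explicit basis, compatible with tensor degree, of the space of natural virtual bundles whose anomaly is divisible by $p_1(TZ)-p_1(V)$. This gives the exact number of formulas of each tensor degree and shows that the least degree is $[k/2]+1$. For an arbitrary compact connected gauge group, we show that an anomaly factorizes if and only if the underlying representation is a rational linear combination of our modular ones.
\end{abstract}

\section*{Introduction}

Consider a fiber bundle $Z\to X\to B$ with $\dim Z=4k-2$, and give the vertical tangent bundle $TZ$ a metric and its Levi-Civita connection. The local anomaly of chiral spinors with values in a virtual bundle $E$ is measured by the form $\{\widehat A(TZ)\ch(E)\}^{(4k)}$. In dimension ten, Alvarez-Gaum\'e and Witten \cite{AW} found that the total anomaly of type IIB theory vanishes. Green and Schwarz \cite{GS} found that for a Euclidean bundle $F$ of rank $32$ there is an $8$-form $Y$ with
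\be
\{\widehat A(TZ)\ch(\wedge^2F_\CC+T_\CC Z-2)\}^{(12)}=(p_1(TZ)-p_1(F))\cdot Y .
\ee
Schwarz and Witten \cite{SW} extended this to a difference $F_1-F_2$ of rank $32$.

In \cite[Theorem 1.1]{HLZ2}, Han, Liu and Zhang allowed $F_1-F_2$ to have any rank $h$, and added an oriented plane bundle $\xi$ with Euler form $c$. Put $p=p_1(TZ)-p_1(F_1)+p_1(F_2)$ and $\wt\xi=\xi_\CC-2$. Their formula is
\be\label{HLZ}
\{\widehat A(TZ)e^{\frac c2}\ch(\fA)\}^{(12)}
=p\cdot\left\{-\frac{e^{p/24}-1}{p}\widehat A(TZ)e^{\frac c2}\ch(\fA)+e^{p/24}\widehat A(TZ)e^{\frac c2}\right\}^{(8)},
\ee
where, with all bundles complexified,
\[
\begin{split}
\fA={}&\wedge^2F_1+S^2F_2-F_1\otimes F_2+TZ+\tfrac{(h-32)(h-31)}2-2-(h-32)(F_1-F_2)\\
&+5\,\wt\xi\otimes\wt\xi+3(h-31-F_1+F_2)\otimes\wt\xi .
\end{split}
\]
They obtained it from a modular form of weight $6$ over $\Gamma^0(2)$.

That modularity produces factorizations in every dimension was discovered by Schellekens and Warner \cite{ScW1,ScW2}, and the quotient was expressed through the Eisenstein series $E_2$ in \cite{LNSW}. Cancellation formulas in all dimensions were established in \cite{Liu,HZ,HL} and, with $E_2$, in \cite{HLZ1,LW}. Formulas involving $E_8$ bundles, and further formulas in particular dimensions, can be found in \cite{HLZ3,HHLZ,WY,WG}. These works pass from a modular form to an identity. We know of no earlier result saying which identities arise in this way, or how many identities there are.

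In this paper we answer both questions. In each dimension we construct a family of factorization formulas that contains \eqref{HLZ} as one member (Theorem \ref{T1}). Our main result is that this family is a basis of the space of all universal factorization formulas, in each tensor degree (Theorem \ref{T2}). In particular the least tensor degree of a formula is $[k/2]+1$. So quadratic formulas do not exist above dimension ten, and in dimension ten \eqref{HLZ} is the only one whose quadratic part does not involve $TZ$. We then prove that factorization is equivalent to modularity for every compact connected gauge group, every representation and every factor of degree four (Theorem \ref{T3}).

We take the constant term argument from \cite{ScW1,ScW2}, the use of $E_2$ from \cite{LNSW,HLZ1}, and the bundle $\Theta$ below from \cite{HZ,HLZ2}. The formulas built from $\Theta$ alone are essentially contained in those papers, but they are far from spanning. We also insert the Pontryagin power sums attached to the elliptic genus (cf. \cite{LS,LRS}) and their double primitives. The main point is Lemma \ref{basis}, which shows that these insertions suffice and tells which of them to keep.

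The formulas are stated in Section 1 and derived from modularity in Section 2. Section 3 proves that there are no others.

\section{Green-Schwarz Type Factorization Formulas in All Dimensions}

Fix $k\geq1$ and write $T=TZ$. Let $V,W_1,\dots,W_r$, $r\geq0$, be virtual Euclidean bundles over $X$ with Euclidean connections. Rational multiplicities are allowed. Let $\xi$ be either $0$ or $W_1$. The setting of \eqref{HLZ} is $V=F_1-F_2$, $W_1=\xi$, $W_2=F_2$.

For $U$ among $T,V,W_j$, put $\wt U=U_\CC-\dim U$. If $\pm z_m$ are the formal Chern roots of $U_\CC$, put $s_n(U)=\sum_m z_m^{2n}$, so that $s_1=p_1$. With $\psi^a$ the Adams operations, consider the polynomial rings
\[
\cR=\QQ[\psi^a\wt T,\ \psi^a\wt V,\ \psi^a\wt W_j:\ a\geq1],\qquad
\cH=\QQ[s_n(T),\ s_n(V),\ s_n(W_j):\ n\geq1],
\]
whose generators are regarded as independent symbols. We give $\psi^a\wt U$ the \emph{tensor degree} $a$ and $s_n(U)$ the form degree $4n$. By Newton's formulas, the space $\cR_{\leq N}$ of elements of degree at most $N$ is spanned by the products $\wedge^{a_1}\wt U_1\otimes\cdots\otimes\wedge^{a_m}\wt U_m$ with $a_1+\dots+a_m\leq N$. The Chern character is the ring homomorphism from $\cR$ to the completion of $\cH$ given by
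\be\label{chpsi}
\ch(\psi^a\wt U)=\sum_m(e^{az_m}+e^{-az_m}-2)=\sum_{n\geq1}\frac{2a^{2n}}{(2n)!}s_n(U).
\ee
Set
\[
p=p_1(T)-p_1(V),\qquad \cA=\widehat A(T)\,{\det}^{1/2}\cosh\Big(\frac{\ii}{4\pi}R^\xi\Big),\qquad
\alpha(E)=\{\cA\,\ch(E)\}^{(4k)}.
\]
We say that $E\in\cR$ \emph{factorizes} if $\alpha(E)$ is divisible by $p$ in $\cH$. Let $\cK$ be the space of such $E$.

\begin{remark}
A factorization in $\cH$ gives an identity of differential forms for all geometric data. Conversely, $E$ factorizes as soon as the cohomology class of $\alpha(E)$ is a multiple of that of $p$ for all data. Indeed, let $B$ be a product of large real Grassmannians, and let $X$ be the sphere bundle of $U\oplus\mathbf R$, with $U$ tautological of rank $4k-2$. Take tautological bundles of large rank for $V$ and the $W_j$, and restrict to the obvious section. Since $k\leq 2k-1$, the ring $H^*(B;\QQ)$ then agrees with $\cH$ up to degree $4k$.

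The form of $p$ is also no restriction. Any combination of $p_1(T)$ and first Pontryagin forms of gauge bundles that really involves a gauge bundle becomes $p_1(T)-p_1(V)$ after a linear change of the bundles. Such a change preserves tensor degree.
\end{remark}

Let $q=e^{2\pi\ii\tau}$ and $Q=q^{1/2}$, and let $\CT$ denote the constant term of a Laurent series in $Q$. We use the series $E_2=1-24\sum_{n\ge1}\sum_{d|n}dq^n$ and
\[
\gamma=1+24\sum_{n\geq1}\sum_{\substack{d|n\\ d\ \mathrm{odd}}}dQ^n=1+24Q+24Q^2+\cdots,\qquad
\varepsilon=\sum_{n\geq1}\sum_{\substack{d|n\\ n/d\ \mathrm{odd}}}d^3Q^n=Q+8Q^2+28Q^3+\cdots.
\]
In the notation of \cite{HLZ2}, $\gamma=-8\delta_2$ and $\varepsilon=\varepsilon_2$. As there, set
\be
\Theta=\bigotimes_{n\geq1}\Big(S_{q^n}(\wt T)\otimes\Lambda_{-q^{n-1/2}}(\wt V-2\wt\xi)\otimes\Lambda_{q^{n-1/2}}(\wt\xi)\otimes\Lambda_{q^n}(\wt\xi)\Big)\in\cR[[Q]].
\ee
We also need the Jacobi sine function
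\be\label{f}
f(z)=2\sinh\frac z2\,\prod_{n\geq1}\frac{P(q^n,z)}{P(q^{n-1/2},z)},\qquad
P(t,z)=\frac{(1-te^z)(1-te^{-z})}{(1-t)^2}.
\ee
For $b\geq1$, the coefficient of $Q^n$ in $f^{2b}$ is a symmetric Laurent polynomial in $e^z$ of degree at most $b+n$, and it vanishes at $z=0$. So there are integers $C_b(n,a)$ with
\[
f(z)^{2b}=\sum_{n\geq0}\sum_{a=1}^{b+n}C_b(n,a)Q^n(e^{az}+e^{-az}-2).
\]
Define
\be
\begin{gathered}
\sigma_b(U)=\sum_{n,a}C_b(n,a)Q^n\psi^a\wt U,\qquad
\rho_b=\sum_{n,a}\frac{C_b(n,a)}{a^2}Q^n(\psi^a\wt T-\psi^a\wt V),\\
\kappa_b=\sum_{n,a}C_b(n,a)Q^n .
\end{gathered}
\ee

For a partition $\lambda$, let $|\lambda|$ be its size and $\ell(\lambda)$ its number of parts. Products over $a\in\lambda$ are taken with multiplicity. An \emph{index} is a tuple $I=(i,\lambda,\mu,\nu)$, where $\lambda,\mu$ are partitions, $\nu=(\nu^1,\dots,\nu^r)$ is a tuple of partitions, and $i$ is an integer with $i\geq\ell(\mu)$. Empty entries at the end of an index will be omitted. With $|\nu|=\sum_j|\nu^j|$, put
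\[
|I|=i+|\lambda|+|\mu|+|\nu|,\qquad w(I)=|I|+i+\ell(\lambda),
\]
\[
g_I=(\gamma^2-64\varepsilon)\,\gamma^{w(I)-k-1}\varepsilon^{-i},\qquad
\Sigma_I=\prod_{b\in\mu}\sigma_b(V)\prod_{j=1}^r\prod_{b\in\nu^j}\sigma_b(W_j),
\]
and finally
\be
\fA_I=\CT\Big(g_I\,\Theta\,\Sigma_I\prod_{a\in\lambda}\rho_a\Big)\in\cR .
\ee

\begin{theorem}\label{T1}
If $w(I)>k$, then $\{\cA\,\ch(\fA_I)\}^{(4k)}=p\cdot Y_I$, where
\be\label{Y}
Y_I=-\CT\left(g_I\left\{\cA\,\ch(\Theta\Sigma_I)\,
\frac{e^{\frac1{24}E_2p}\prod_{a\in\lambda}(\ch\rho_a-\kappa_ap)-\prod_{a\in\lambda}\ch\rho_a}{p}\right\}^{(4k-4)}\right).
\ee
\end{theorem}

The numerator in \eqref{Y} vanishes at $p=0$, so the quotient makes sense. Our main result says that this list is complete and has no redundancy.

\begin{theorem}\label{T2}
Let $k\geq1$ and $N\geq0$.

\noindent{\rm(i)} The $\fA_I$ with $|I|\leq N$ form a basis of $\cR_{\leq N}$.

\noindent{\rm(ii)} Those with $|I|\leq N$ and $w(I)>k$ form a basis of $\cK\cap\cR_{\leq N}$.

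\noindent{\rm(iii)} The dimension of $\cK\cap\cR_{\leq N}$ is the sum, over $n\leq N$ and $w>k$, of the coefficients of $x^ny^w$ in
\[
\prod_{a\geq1}\frac1{(1-x^ay^{a+1})^2(1-x^ay^a)^r}.
\]
\end{theorem}

\begin{corollary}\label{C1}
The least tensor degree of a nonzero element of $\cK$ is $N=[k/2]+1$. The space $\cK\cap\cR_{\leq N}$ has dimension $N+1$ if $k$ is odd, and $(r+3)N-1$ if $k$ is even. If $k$ is odd, the multiples of $\fA_{(N)}$ are its only elements whose part of degree $N$ does not involve $T$.
\end{corollary}

Taking $N=2$ gives the following.

\begin{corollary}\label{C2}
If $\dim Z>10$, no nonzero element of $\cR_{\leq2}$ factorizes. If $\dim Z=10$ and $D=\wt T-\wt V$, the elements of $\cR_{\leq2}$ that factorize are the linear combinations of
\[
\fA_{(2)},\qquad \tfrac12\psi^2D+(3\wt\xi-\wt V-32)\otimes D,\qquad D\otimes D .
\]
For $V=F_1-F_2$ and $\xi$ an oriented plane bundle, $\fA_{(2)}=\fA$, and Theorem \ref{T1} for $I=(2)$ is the formula \eqref{HLZ}.
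\end{corollary}

For a particular gauge group there are further representations, such as spinors, and there are relations among the characteristic classes. Neither leads to new factorizations. Let $G$ be a compact connected Lie group and $R=RO(G)\otimes\QQ$. Given $T,V,W_1,\dots,W_r\in R$, and $\xi$ equal to $0$ or $W_1$, we may evaluate the elements of $\cR$ in $R$ and those of $\cH$ in $H^*(BG;\QQ)$.

\begin{theorem}\label{T3}
Suppose that $T,V,W_1,\dots,W_r$ generate the algebra $R$. For $E\in R$ the following are equivalent.

\noindent{\rm(i)} $\{\cA\,\ch(E)\}^{(4k)}$ is divisible by $p_1(T)-p_1(V)$ in $H^*(BG;\QQ)$.

\noindent{\rm(ii)} $E$ is a rational linear combination of the $\fA_I$ with $w(I)>k$.
\end{theorem}

Since $R$ is finitely generated, any $T,V,\xi$ can be completed to a generating system. Moreover, for a given $T$, every class in $H^4(BG;\QQ)$, including $0$, has the form $p_1(T)-p_1(V)$; see Section 3.3. With $G=Spin(4k-2)\times G'$ and $T$ the vector representation, the theorem therefore covers the formula of \cite{AW}, the $E_8$ formulas of \cite{HLZ3}, and gauge bundles of small rank.

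\begin{remark}
Theorem \ref{T3} gives no bound on tensor degree, and it is false with integer coefficients. The rank of $\fA_I$ is $\CT(g_I)$ if $I=(i)$, and $0$ otherwise. In the first case, if $w(I)>k$, then $\CT(g_I\gamma^k)=0$ by Lemma \ref{residue} below. As $\gamma\equiv1\pmod{24}$, the rank is divisible by $24$. On the other hand, $E=1$ satisfies (i) when $k=1$ and $V=\xi=0$.
\end{remark}

Without gauge bundles, the factor can only be $0$ or a multiple of $p_1(T)$. We determine the least degree in these two cases as well. Let $\cR^T=\QQ[\psi^a\wt T:a\geq1]$ and $\xi=0$.

\begin{theorem}\label{T4}
{\rm(i)} The $\fA_{(i,\emptyset,\mu)}$ with $V=T$, $i+|\mu|\leq N$ and $2i+|\mu|>k$ form a basis of the kernel of $\alpha$ on $\cR^T_{\leq N}$. The least degree of a nonzero element of the kernel is $[k/2]+1$. The dimension of $\alpha(\cR^T_{\leq N})$ is the number of partitions of $k$ with at least $k-N$ parts.

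\noindent{\rm(ii)} The least degree of a nonzero $E\in\cR^T$ such that $p_1(T)$ divides $\alpha(E)$ is the dimension of the space of modular forms of weight $2k$ over $SL_2(\ZZ)$.
\end{theorem}

\section{Derivation of the Factorizations from Modularity}

\subsection{Preliminaries}
Let $M_n$ be the space of modular forms of weight $2n$ over $\Gamma^0(2)$ with rational Fourier coefficients, so that $M_n=0$ for $n<0$. Let $B_{2n}$ be the Bernoulli numbers, let $E_{2n}$ be the Eisenstein series with constant term $1$, and put
\[
\phi(z)=\frac{z/2}{\sinh(z/2)}\prod_{n\geq1}P(q^n,z)^{-1}.
\]
The following facts are classical. See \cite{HBJ,Za}, and \cite[\S21.6]{WW} for the last one.

\begin{lemma}\label{classical}
The forms $\gamma^{n-2j}\varepsilon^j$, $0\leq 2j\leq n$, are a basis of $M_n$. One has $E_{2n}\in M_n$ for $n\geq2$, and
\be\label{phi}
\log\phi(z)=-\sum_{n\geq1}\frac{B_{2n}}{2n\,(2n)!}E_{2n}z^{2n},\qquad
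f'^2=1+\frac\gamma4f^2+\varepsilon f^4,
\ee
\be\label{fprime}
f'(z)=\cosh\frac z2\,\prod_{n\geq1}\frac{P(-q^n,z)P(-q^{n-1/2},z)}{P(q^{n-1/2},z)^2}.
\ee
\end{lemma}

\begin{lemma}\label{residue}
If $w(I)>k$, then $\CT(g_I\varphi)=0$ for every $\varphi\in M_{k-w(I)+2i}$.
\end{lemma}

\begin{proof}
Denote $Q\,d/dQ$ by a dot. The Rankin-Cohen bracket $\gamma\dot\varepsilon-2\varepsilon\dot\gamma$ and the form $\varepsilon(\gamma^2-64\varepsilon)$ both lie in $M_4$, and both equal $Q-8Q^2+O(Q^3)$. By Lemma \ref{classical} they coincide. Hence $u=\varepsilon/\gamma^2$ satisfies $\dot u/u=(\gamma^2-64\varepsilon)/\gamma$.

It suffices to take $\varphi=\gamma^{k-w(I)+2i-2j}\varepsilon^j$ with a nonnegative power of $\gamma$. Then $j<i$, and
\[
g_I\varphi=\frac{\gamma^2-64\varepsilon}{\gamma}\,u^{j-i}=\frac1{j-i}\,Q\frac{d}{dQ}u^{j-i}.
\]
This has no constant term.
\end{proof}

\subsection{The modular forms $\mathcal P_I(\tau)$}
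Set
\be
\mathcal P_I(\tau)=\Big\{e^{\frac1{24}E_2p}\cA\,\ch(\Theta\Sigma_I)\prod_{a\in\lambda}(\ch\rho_a-\kappa_ap)\Big\}^{(4k)} .
\ee

\begin{proposition}\label{modular}
$\mathcal P_I(\tau)$ lies in $M_{k-w(I)+2i}\otimes\cH^{(4k)}$.
\end{proposition}

\begin{proof}
Say that an even series $\sum_n h_nz^{2n}$ has type $d$ if $h_n\in M_{n-d}$ for all $n$. Say that a characteristic series has type $d$ if its part of degree $4n$ lies in $M_{n-d}\otimes\cH^{(4n)}$ for all $n$. Types add under multiplication. Summing an even series without constant term over Chern roots preserves its type. By taking logarithms, the product over Chern roots of a series of type $0$ with constant term $1$ has type $0$.

By \eqref{phi}, the series $\phi_0=e^{E_2z^2/24}\phi$ has type $0$. So do $f/z$ and $f'$, as one sees by solving $f''=\frac\gamma4f+2\varepsilon f^3$ recursively. Let $\pm x_m,\pm y_m,\pm u_m$ be the Chern roots of $T,V,\xi$. Since $\ch\Lambda_{-t}(\wt U)=\prod_mP(t,z_m)$ and $S_t=\Lambda_{-t}^{-1}$, formulas \eqref{f} and \eqref{fprime} give
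\[
e^{\frac1{24}E_2p}\cA\,\ch(\Theta)=\prod_m\phi_0(x_m)\prod_m\frac{y_m}{f(y_m)\phi_0(y_m)}\prod_mf'(u_m).
\]
This has type $0$.

Next, $\ch\,\sigma_b(U)=\sum_mf(z_m)^{2b}$ has type $b$. Finally, put
\[
h_b(z)=\sum_{n,a}\frac{C_b(n,a)}{a^2}Q^n(e^{az}+e^{-az}-2)-\kappa_bz^2 .
\]
Then $h_b$ is even, $h_b(0)=0$ and $h_b''=f^{2b}$. Hence $h_b$ has type $b+1$, and so does
\[
\ch\rho_b-\kappa_bp=\sum_mh_b(x_m)-\sum_mh_b(y_m).
\]
The total type is $|\mu|+|\nu|+|\lambda|+\ell(\lambda)=w(I)-2i$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
By Proposition \ref{modular} and Lemma \ref{residue}, $\CT(g_I\mathcal P_I)=0$. By the definitions of $\fA_I$ and $Y_I$,
\[
\CT(g_I\mathcal P_I)=\{\cA\,\ch(\fA_I)\}^{(4k)}-p\cdot Y_I .
\]
The theorem follows. \qed

\section{Completeness of the Modular Factorizations}

\subsection{A basis of symmetric functions}
Let $v_1,v_2,\dots$ be indeterminates with $\deg v_a=a$. Put
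\[
\bar\sigma_b=\sum_{n\geq0}\binom{2b+n-1}{n}v_{b+n}Q^n,\qquad
\beta_{i,\mu}=\CT\Big(Q^{-i}\exp\Big(-\sum_{a\geq1}\frac{v_a}aQ^a\Big)\prod_{b\in\mu}\bar\sigma_b\Big).
\]
The polynomial $\beta_{i,\mu}$ is homogeneous of degree $i+|\mu|$.

\begin{lemma}\label{basis}
The $\beta_{i,\mu}$ with $i+|\mu|=n$ and $i\geq\ell(\mu)$ form a basis of the part of degree $n$ of $\QQ[v_1,v_2,\dots]$.
\end{lemma}

\begin{proof}
These elements are labeled by the set $\mathcal S$ of partitions $\mu$ with $|\mu|+\ell(\mu)\leq n$. Adding $1$ to each part and then appending parts equal to $1$ is a bijection from $\mathcal S$ to the partitions of $n$. So it suffices to prove linear independence.

Let $L(y)=\sum_{a\geq1}l_ay^a$, where the $l_a$ are indeterminates with $\deg l_a=a$. Pair polynomials in the $v_a$ with polynomials in the $l_a$ by
\be\label{pairing}
\langle E,F\rangle=E(\partial/\partial l_1,\partial/\partial l_2,\dots)F\big|_{l=0}.
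\ee
Take further indeterminates $c_b$ with $\deg c_b=b$. Let $F^*\in\QQ[c_1,c_2,\dots]$ be the value of $F$ under the substitution
\be\label{subst}
L=\log(1-y)+C(x),\qquad C(x)=\sum_{b\geq1}c_bx^b,\qquad x=\frac y{(1-y)^2}.
\ee
Note that $x^b=\sum_m\binom{2b+m-1}{m}y^{b+m}$. Under \eqref{subst}, therefore, $\sum_a l_av_a$ becomes $-\sum_av_a/a+\sum_bc_b\bar\sigma_b|_{Q=1}$. For $F$ homogeneous of degree $n$, Taylor's formula gives
\be\label{taylor}
F^*=\sum_{|\mu|\leq n}\frac{c_\mu}{\mu!}\langle\beta_{n-|\mu|,\mu},F\rangle .
\ee
Here $c_\mu=\prod_{b\in\mu}c_b$, and $\mu!$ is the product of the factorials of the multiplicities in $\mu$.

Call $c_{\mu'}$ \emph{higher} than $c_\mu$ if $|\mu'|>|\mu|$, or if $|\mu'|=|\mu|$ and $\ell(\mu')>\ell(\mu)$. For each $\mu\in\mathcal S$ we shall find $F_\mu$, homogeneous of degree $n$, such that $F_\mu^*$ is a nonzero multiple of $c_\mu$ plus higher monomials. By \eqref{taylor}, the matrix $(\langle\beta_{n-|\mu'|,\mu'},F_\mu\rangle)_{\mu,\mu'\in\mathcal S}$ is then triangular with nonzero diagonal, which proves the lemma.

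Define polynomials $G_a$ in $l_1,l_2,\dots$ by
\[
\Big(y\frac d{dy}\Big)^2L=\sum_{a\geq1}G_a\,\omega^a,\qquad \omega=ye^{-2L(y)} .
\]
Giving $y$ the degree $-1$ shows that $G_a$ is homogeneous of degree $a$. Now substitute \eqref{subst}. Then $\omega=xe^{-2C(x)}$, and hence
\[
x=\omega\Big(1+\sum_{b\geq1}(2c_b+\cdots)\,\omega^b\Big),
\]
where the dots stand for monomials of degree $b$ with at least two factors. From $(y\,dx/dy)^2=x^2(1+4x)$ we get
\[
\Big(y\frac d{dy}\Big)^2x^b=b^2x^b+(4b^2+2b)x^{b+1}.
\]
Also $(y\,d/dy)^2\log(1-y)=-x$. Thus
\[
\sum_{a\geq1}G_a^*\omega^a=\sum_{b\geq1}b^2c_bx^b+x\Big(-1+\sum_{b\geq1}(4b^2+2b)c_bx^b\Big).
\]
The first summand on the right contributes to $G_a^*$ only monomials of degree $a$, and the second only monomials of degree $a-1$. It follows that
\[
G_1^*=-1+c_1,\qquad G_{b+1}^*=(4b^2+2b-2)c_b+\text{higher monomials}\qquad(b\geq1).
\]
Since $4b^2+2b-2=2(2b-1)(b+1)\neq0$, we may take
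\[
F_\mu=G_1^{\,n-|\mu|-\ell(\mu)}\prod_{b\in\mu}G_{b+1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T2} and its corollaries}
We use $v_a=\psi^a\wt V$, $d_a=\psi^a\wt T-\psi^a\wt V$ and $\psi^a\wt W_j$ as polynomial generators of $\cR$.

\begin{proof}[Proof of Theorem \ref{T2}]
(i) From $\log\Lambda_t(U)=-\sum_a(-t)^a\psi^aU/a$ we get
\[
\log\Theta=\sum_{a\geq1}\frac1a\Big(\frac{Q^{2a}}{1-Q^{2a}}\psi^a\wt T-\frac{Q^a}{1-Q^{2a}}\psi^a(\wt V-2\wt\xi)-\frac{(-Q)^a}{1-Q^a}\psi^a\wt\xi\Big).
\]
So the coefficient of $Q^n$ in $\Theta$ has degree at most $n$, and its part of degree $n$ is the coefficient of $Q^n$ in
\be\label{topTheta}
\bar\Theta=\exp\sum_{a\geq1}\frac{Q^a}a\Big(-v_a+(2-(-1)^a)\psi^a\wt\xi\Big).
\ee
The coefficients of $Q^n$ in $\sigma_b(U)$ and $\rho_b$ have degree at most $b+n$. In \eqref{f}, only $e^{bz}(1-Qe^z)^{-2b}$ contributes to the term $Q^ne^{(b+n)z}$ of $f^{2b}$, so $C_b(n,b+n)=\binom{2b+n-1}n$. The parts of degree $b+n$ are thus the coefficients of
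\[
\bar\sigma_b(U)=\sum_n\binom{2b+n-1}nQ^n\psi^{b+n}\wt U,\qquad
\bar\rho_b=\sum_n\binom{2b+n-1}n\frac{Q^nd_{b+n}}{(b+n)^2}.
\]
Since $g_I=Q^{-i}(1+O(Q))$, we conclude that $\fA_I\in\cR_{\leq|I|}$, and that its part of degree $|I|$ is
\[
\bar\fA_I=\CT\Big(Q^{-i}\,\bar\Theta\prod_{a\in\lambda}\bar\rho_a\prod_{b\in\mu}\bar\sigma_b(V)\prod_j\prod_{b\in\nu^j}\bar\sigma_b(W_j)\Big).
\]

Give $\cR$ a second grading, in which $v_a$ has degree $0$ while $d_a$ and $\psi^a\wt W_j$ keep degree $a$. For this grading, $\bar\fA_I$ is the sum of
\be\label{lowest}
\beta_{i,\mu}\prod_{a\in\lambda}\frac{d_a}{a^2}\prod_j\prod_{b\in\nu^j}\psi^b\wt W_j
\ee
and terms of higher degree. By Lemma \ref{basis}, the elements \eqref{lowest} with $|I|=n$ form a basis of the part of $\cR$ of tensor degree $n$. By triangularity, so do the $\bar\fA_I$ with $|I|=n$. This proves (i).

(ii) Write $\cR=\cR'\oplus\cR''$, where $\cR'$ is spanned by the $\fA_I$ with $w(I)>k$ and $\cR''$ by the others. The space $\cK$ is the kernel of the map
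\[
\bar\alpha:\cR\longrightarrow\cH^{(4k)}/p\,\cH^{(4k-4)}
\]
induced by $\alpha$, and $\cR'\subset\cK$ by Theorem \ref{T1}. Put $\pi_b(U)=\sigma_b(U)|_{Q=0}$. Then
\be\label{pi}
\ch\,\pi_b(U)=s_b(U)+\text{terms of higher form degree}.
\ee
Taking products of the $\pi_b(U)$ shows that $\alpha$, and hence $\bar\alpha$, is onto.

The target of $\bar\alpha$ has a basis consisting of the monomials of form degree $4k$ that do not contain $s_1(T)$. The assignment
\be\label{bijection}
I\longmapsto s_1(V)^{k-w(I)}s_2(V)^{i-\ell(\mu)}\prod_{b\in\mu}s_{b+2}(V)\prod_{a\in\lambda}s_{a+1}(T)\prod_j\prod_{b\in\nu^j}s_b(W_j)
\ee
is a bijection from the indices with $w(I)\leq k$ to these monomials. So $\bar\alpha$ maps $\cR''$ onto a space of the same finite dimension, and is injective on $\cR''$. Hence $\cK=\cR'$. Together with (i), this gives (ii).

(iii) The pair $(|I|,w(I))$ is a sum of contributions. Each of the $i-\ell(\mu)$ spare units of $i$ contributes $(1,2)$. A part $b$ of $\mu$, with one unit of $i$, contributes $(b+1,b+2)$. A part $a$ of $\lambda$ contributes $(a,a+1)$, and a part $b$ of $\nu^j$ contributes $(b,b)$. So the stated product is $\sum_Ix^{|I|}y^{w(I)}$.
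\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We have $w(I)=2|I|-e(I)$, where
\[
e(I)=|\lambda|-\ell(\lambda)+|\mu|+|\nu|\geq0 .
\]
So $w(I)>k$ forces $|I|\geq N$. Let $|I|=N$. If $k$ is odd, then $w(I)>k$ means $e(I)=0$, that is, $I=(N-j,(1^j))$ with $0\leq j\leq N$. If $k$ is even, $e(I)=1$ is allowed as well. This adds $N-1$ indices in which $\lambda$ has a part $2$, $N-1$ indices with $\mu=(1)$, and $rN$ indices with $|\nu|=1$.

Finally, $\bar\fA_{(N-j,(1^j))}$ is nonzero, and each of its monomials contains exactly $j$ factors from among the $d_a$. A combination of these elements is therefore free of $T$ only if it is a multiple of the one with $j=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The first assertion follows from Corollary \ref{C1}. For $k=3$ the three indices are $(2)$, $(1,(1))$ and $(0,(1,1))$. The corresponding series $g_I$ are
\[
Q^{-2}(1-32Q+504Q^2+\cdots),\qquad Q^{-1}(1-24Q+\cdots),\qquad 1+\cdots .
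\]
Write $\Theta=1+\Theta_1Q+\Theta_2Q^2+\cdots$. Then $\Theta_1=3\wt\xi-\wt V$, and $\rho_1=D+(\frac12\psi^2D-8D)Q+\cdots$. This gives the second and third bundles.

The first bundle is $\Theta_2-32\Theta_1+504$, which is computed to be $\fA$ in \cite[Section 2.3]{HLZ2}. Since $e^{E_2p/24}=e^{p/24}(1-pQ^2+\cdots)$, formula \eqref{Y} becomes
\[
Y_{(2)}=\Big\{-\frac{e^{p/24}-1}p\,\cA\,\ch(\fA)+e^{p/24}\cA\Big\}^{(8)}.
\]
In degrees divisible by $4$, the factor $\cosh\frac c2$ in $\cA$ may be replaced by $e^{c/2}$. This yields \eqref{HLZ}.
\end{proof}

\subsection{Arbitrary gauge groups}
Let $\Lambda$ be the character lattice of a maximal torus of $G$, and let $\Gamma$ be the finite group generated by the Weyl group and $-1$. Then
\[
R=\QQ[\Lambda]^\Gamma,\qquad H^{4n}(BG;\QQ)=\big(S^{2n}(\Lambda\otimes\QQ)\big)^\Gamma,
\]
and the Chern character expands each character $e^\chi$ as a power series in $\chi$. The powers $\chi^{2n}$, $\chi\in\Lambda$, span $S^{2n}(\Lambda\otimes\QQ)$. Averaging over $\Gamma$ shows that every class in $H^{4n}(BG;\QQ)$ equals $\{\ch(U)\}^{(4n)}$ for some $U\in R$. For $n=1$, this shows that $p_1(V)$ can be any class.

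Denote both evaluation maps $\cR\to R$ and $\cH\to H^{4*}(BG;\QQ)$ by $\mathrm{ev}$. They commute with $\ch$. The first is onto by the hypothesis of Theorem \ref{T3}, and hence so is the second. Let $\cR^{[n]}$ and $R^{[n]}$ be the ideals of elements whose Chern character vanishes in degrees below $4n$. The following lemma is a variant of the standard comparison of filtrations on a representation ring (cf. \cite{AH}).

\begin{lemma}\label{filtration}
For every $n\geq1$, $\mathrm{ev}(\cR^{[n]})=R^{[n]}$.
\end{lemma}

\begin{proof}
The inclusion $\subset$ is clear. The ring endomorphism $\psi^2$ of $\cR$, which sends $\psi^a\wt U$ to $\psi^{2a}\wt U$, multiplies the part of degree $4j$ of the Chern character by $4^j$. Let $E\in R^{[m]}$ with $m\geq n$. Choose $E'\in\cR$ with $\mathrm{ev}(E')=E$, and put
\[
E''=\prod_{j=0}^{m-1}\frac{\psi^2-4^j}{4^m-4^j}\,E' .
\]
Then $E''\in\cR^{[m]}$ and $E-\mathrm{ev}(E'')\in R^{[m+1]}$. By iteration,
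\[
R^{[n]}\subset\mathrm{ev}(\cR^{[n]})+R^{[m]}\qquad\text{for all } m\geq n .
\]

Let $J$ be the augmentation ideal of $A=\QQ[\Lambda]$, and let $\mathfrak m=J\cap R$. Then $R^{[m]}=J^{2m}\cap R$. The primes of $A$ over $\mathfrak m$ form one $\Gamma$-orbit, so $J$ is the only one. As $A$ is Noetherian, $J^h\subset\mathfrak mA$ for some $h$. For $2m\geq hn$ we get
\[
R^{[m]}\subset\mathfrak m^nA\cap R=\mathfrak m^n,
\]
where the equality follows by averaging over $\Gamma$. Since $\mathfrak m=\mathrm{ev}(\cR^{[1]})$, we have $\mathfrak m^n\subset\mathrm{ev}(\cR^{[n]})$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T1}, (ii) implies (i). Assume (i). Choose $E_0\in\cR$ with $\mathrm{ev}(E_0)=E$, and $Y\in\cH^{(4k-4)}$ with $\mathrm{ev}(\alpha(E_0)-pY)=0$. By \eqref{pi}, there is $E_1\in\cR^{[k]}$ with
\[
\alpha(E_1)=\{\ch(E_1)\}^{(4k)}=\alpha(E_0)-pY .
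\]
Then $\mathrm{ev}(E_1)\in R^{[k+1]}$. By Lemma \ref{filtration}, $\mathrm{ev}(E_1)=\mathrm{ev}(E_1')$ for some $E_1'\in\cR^{[k+1]}$, and $\alpha(E_1')=0$. The element $E_0-E_1+E_1'$ evaluates to $E$ and has anomaly $pY$. So it lies in $\cK$, and Theorem \ref{T2} gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
(i) Set $V=T$ and $r=0$, so that $p=0$ and $v_a=\psi^a\wt T$. Formula \eqref{topTheta} still holds, so the leading part of $\fA_{(i,\emptyset,\mu)}$ is $\beta_{i,\mu}$. By Lemma \ref{basis}, these bundles form a basis of $\cR^T$ compatible with degree. Those with $w(I)=2i+|\mu|>k$ have zero anomaly by Theorem \ref{T1}.

The map \eqref{bijection} takes the remaining indices bijectively to the monomials of form degree $4k$ in the $s_n(T)$. Since $\alpha$ is onto by \eqref{pi}, the remaining bundles have linearly independent anomalies. The monomial attached to $I$ has $k-w(I)+i=k-|I|$ factors. As $w(I)\leq2|I|$, with equality for $\mu=\emptyset$, all the assertions follow.

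(ii) Let $N_1$ be the dimension in question. It equals $[k/6]$ if $k\equiv1\pmod 6$, and $[k/6]+1$ otherwise.

The upper bound is the known relation for the Witten genus (cf. \cite{ScW2,HBJ}). By \eqref{phi}, the series $\alpha(\bigotimes_nS_{q^n}(\wt T))$ is, modulo $p_1(T)$, a modular form of weight $2k$ over $SL_2(\ZZ)$. The coefficient of $q^{N_1}$ in such a form is a fixed rational combination of the earlier coefficients. The coefficient of $q^n$ in $\bigotimes_mS_{q^m}(\wt T)$ has degree exactly $n$. This gives an example of degree $N_1$.

For the lower bound, suppose that $E\neq0$ has degree less than $N_1$ and that $p_1(T)$ divides $\alpha(E)$. Extend the pairing \eqref{pairing}, with $v_a=\psi^a\wt T$, to power series in the $l_a$. Put
\[
\eta_n=-\frac{4n}{B_{2n}}\sum_{a\geq1}a^{2n}l_a,\qquad e_n=1+\eta_n .
\]
By \eqref{chpsi},
\[
\widehat A(T)\,\ch\exp\Big(\sum_al_av_a\Big)=\exp\Big(-\sum_{n\geq1}\frac{B_{2n}}{2n\,(2n)!}\,e_ns_n(T)\Big).
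\]
Hence the coefficient of $s_{n_1}\cdots s_{n_m}$ in $\widehat A(T)\ch(E)$ is a nonzero multiple of $\langle E,e_{n_1}\cdots e_{n_m}\rangle$. Let $\mathcal U_j$ be the span of the products $e_{n_1}\cdots e_{n_m}$ with all $n_t\geq2$ and $\sum_t n_t=j$. Our assumption says that $\langle E,\mathcal U_k\rangle=0$.

We claim that for each $a\geq1$, the space $\mathcal U_{6a}$ contains a series $H_a$ without constant term whose linear part is $l_a$ plus a combination of the $l_b$ with $b>a$. Put
\[
h(z)=z^4(z^2+t)\prod_{0<b<a}(z^2-b^2)=\sum_{n=2}^{a+2}h_nz^{2n}.
\]
We have $B_{2n}=-\pi\int_0^\infty(\ii\,y)^{2n}\sinh^{-2}(\pi y)\,dy$, and $h(z)/(z^2+t)$ does not change sign on the imaginary axis. So there is a rational $t>0$ with $\sum_nh_nB_{2n}=0$. For this $t$ we have $h(a)\neq0$, and
\[
\sum_{b\geq a}h(b)\,l_b=\sum_{n=2}^{a+2}m_n\eta_n,\qquad m_n=-\frac{h_nB_{2n}}{4n},\qquad\sum_nn\,m_n=0 .
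\]
Consider the following $a$ elements of $\mathcal U_{6a}$, none of which has a constant term:
\[
e_2^{3a-3}e_3^2-e_2^{3a},\qquad e_n\,e_2^{j_n}e_3^{j'_n}-e_2^{3a}\quad(4\leq n\leq a+2).
\]
Here $j_n,j_n'\geq0$ are chosen with $2j_n+3j_n'=6a-n$, which is possible because $6a-n\geq2$. Their linear parts span all the sums $\sum_{n=2}^{a+2}m_n\eta_n$ with $\sum_n n\,m_n=0$. This proves the claim.

Among the monomials of $E$ with the most factors, choose one of largest degree, say $\prod_{a\in\lambda}v_a$. Since $|\lambda|<N_1$, the number $k-6|\lambda|$ is $0$ or at least $2$. So $\mathcal U_{k-6|\lambda|}$ contains a series $e$ with constant term $1$. The element $e\prod_{a\in\lambda}H_a$ of $\mathcal U_k$ equals $\prod_{a\in\lambda}l_a$ plus monomials that have either more factors, or equally many factors and larger degree. Its pairing with $E$ is therefore nonzero, a contradiction. \qed

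\end{document}
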